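# Arithmetic surjectivity by a volume argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loughran, Skorobogatov and Smeets gave a geometric criterion for a fibration $X\to Y$ over a number field to be surjective on $k_v$-points. We give a short proof of their criterion in its strongest, place-by-place form. The set of points of $Y(k_v)$ that do not lift is either empty or has volume at least $q^{-C}$, where $q$ is the norm of $v$ and $C$ is independent of $v$. When the criterion holds, a tower of $C+1$ modifications shows that its volume is smaller than this. The proof uses no toroidalisation, logarithmic geometry or model theory.

## 1. Introduction

### 1.1. Statements

Let $k$ be a number field. A *fibration* is a dominant morphism $f:X\to Y$ of smooth, proper, geometrically integral $k$-varieties with geometrically integral generic fibre. A *smooth modification* of $f$ is a fibration $f':X'\to Y'$ together with birational morphisms $X'\to X$ and $Y'\to Y$ that commute with $f$ and $f'$.

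Let $D\in Y^{(1)}$ be a point of codimension one, with residue field $\kappa$. Let $I$ be the set of irreducible components of multiplicity one of the geometric fibre over $D$. Fix a finite Galois extension $M/\kappa$, with group $G$, over which these components are defined. Let $k_D$ and $\ell$ be the algebraic closures of $k$ in $\kappa$ and in $M$. Enlarging $M$, we assume that $\ell/k$ is Galois. The fibre over $D$ is *pseudo-split* if every element of $G$ has a fixed point in $I$.

We recall the invariant $s_{f,D}(v)$ of [LSS, §3.2]. It equals $1$ if $v$ ramifies in $\ell$, or if $k_D$ has no place $w$ of degree one over $v$. Otherwise, for each such $w$, consider the elements of $G$ whose restriction to $\ell$ is a given Frobenius element of $w$, and take the proportion of them that have a fixed point in $I$. Then $s_{f,D}(v)$ is the average of these proportions. We use this definition also when $I=\emptyset$; see the remark at the end of §6.

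For $v$ unramified in $\ell$, put
$$G(v)=\{\gamma\in G:\ \gamma|_\ell \text{ lies in the Frobenius class of } v \text{ in } \mathrm{Gal}(\ell/k)\}.$$
The Frobenius element of a place of $\ell$ above $v$ fixes $k_D$ exactly when the induced place $w$ of $k_D$ has degree one, and it is then a Frobenius element of $w$. Hence
$$s_{f,D}(v)=1\iff\text{every element of }G(v)\text{ has a fixed point in }I.\tag{1}$$

**Theorem A** ([LSS, Theorem 1.5]). *Every fibration $f:X\to Y$ has a smooth modification $f':X'\to Y'$ such that, for all $v$ outside a finite set, the following are equivalent:*

1. *$X(k_v)\to Y(k_v)$ is surjective;*
2. *$s_{f',D}(v)=1$ for every $D\in (Y')^{(1)}$.*

**Theorem B** ([LSS, Theorem 1.4]). *A fibration $f$ is surjective on $k_v$-points for almost all $v$ if and only if, for every smooth modification $f'$ of $f$, all fibres of $f'$ over points of codimension one are pseudo-split.*

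**Theorem C** ([LSS, Theorem 1.6]). *The set of places at which a fibration is surjective on $k_v$-points is frobenian. That is, with finitely many exceptions, membership depends only on the Frobenius class of $v$ in a fixed finite Galois extension of $k$.*

### 1.2. Earlier proofs

Denef [D2] proved the sufficiency in Theorem B for split fibres, settling a conjecture of Colliot-Thélène. His proof rests on his Tameness Theorem. He derives that theorem in [D1] from weak toroidalisation [AK, ADK], and notes that it also follows from the quantifier elimination theorems of Basarab [B] and Pas [Pa].

Theorems A–C are due to Loughran, Skorobogatov and Smeets [LSS], who regard Theorem A as their main result. Their proof uses weak toroidalisation, a logarithmic Hensel lemma, subdivisions of Kato fans, and a study of the fibres of log smooth morphisms along strata.

Pop [Po] generalised Theorem B, with a criterion in terms of all divisorial valuations. He uses ultraproducts and takes the Ax–Kochen–Ershov principle as an input. I know of no earlier proof of Theorem A other than the original one.

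### 1.3. What is new

The contribution is the proof. Put
$$B_v(f)=Y(k_v)\setminus f(X(k_v)).$$
Two steps are, to my knowledge, new.

* **An explicit proof of tameness (§3).** We write down finitely many functions whose leading terms decide whether a fibre has a $k_v$-point. The proof consists of two elementary lemmas on polynomials. It replaces weak toroidalisation, or the model-theoretic theorems, in the earlier proofs.
* **A comparison of volumes (§4 and §6).** Tameness implies that $B_v(f)$ is empty or has volume at least $q^{-C}$. Under condition 2 of Theorem A, each step in a tower of modifications gains a factor $q^{-1}$ from its Jacobian. This replaces the logarithmic geometry of [LSS] and the inductions of [D2, §5].

The modification $f'$ that we construct coincides with $f$ outside a closed subset of $Y$ of codimension at least two. In particular it has the same generic fibre, so Denef's theorem follows directly.

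Several ideas are borrowed. Proposition 3 is a form of Denef's Tameness Theorem. Treating one variable at a time goes back to Cohen [C]. Maps that preserve leading terms of differences are Halupczok's "risometries" [Ha], and taking centroids is a standard device for valued fields. Lemma 4 and its use to bound valuations follow [D2, §§3–4]. Section 5 is a version of the codimension-one arguments of [LS] and [LSS, §§3–4]. All of these statements are proved below. The only results we quote are the classical ones in §2.

## 2. Conventions and classical facts

For a finite place $v$, let $\mathcal O_v$ be the ring of integers of $k_v$, $\pi$ a uniformiser, and $\mathbf F_v$ the residue field. Put $q=\#\mathbf F_v$, and normalise $\operatorname{ord}\pi=1$ and $|\pi|=q^{-1}$.

Calligraphic letters denote models over the ring $\mathcal O_S$ of $S$-integers of $k$. We enlarge the finite set $S$ finitely many times without comment. Thus smoothness, étaleness, properness, geometric irreducibility of fibres, and inclusions between constructible sets pass from varieties to their models. For proper $Y$ we have $Y(k_v)=\mathcal Y(\mathcal O_v)$.

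Besides Hensel's lemma and generic smoothness, we use the following.

**Resolution [Hi].** Let $V$ be an integral $k$-variety and $Z\subsetneq V$ a closed subset containing the singular locus. There is a proper birational morphism $V'\to V$, with $V'$ smooth, which is an isomorphism over $V\setminus Z$ and for which the preimage of $Z$ is a strict normal crossings divisor.

**Lang–Weil [LW].** Fix a morphism of schemes of finite type over $\mathbf Z$. For large $q$, every fibre over an $\mathbf F_q$-point that has a geometrically irreducible component has an $\mathbf F_q$-point. If $Y$ is geometrically integral of dimension $n$, then $\#\mathcal Y(\mathbf F_v)\le 2q^n$ for almost all $v$.

**Chebotarev.** We use the theorem for number fields and its geometric form [S, Proposition 9.15]. The latter gives the following. Let $\widetilde{\mathcal T}\to\mathcal T$ be a finite étale Galois cover of smooth integral $\mathcal O_S$-schemes, with function field extension $M/\kappa$ as in §1.1. For almost all $v$, the union of the Frobenius classes in $G$ of the points of $\mathcal T(\mathbf F_v)$ is $G(v)$.

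**Volumes [W, Chapter II].** If $\mathcal Y$ is smooth of relative dimension $n$, then $\mathcal Y(\mathcal O_v)$ has a measure $\mu$ giving mass $q^{-ne}$ to each residue class modulo $\pi^e$, for $e\geq1$. For a proper birational morphism $\varphi:\mathcal Y'\to\mathcal Y$ of smooth models and an open set $B\subset\mathcal Y(\mathcal O_v)$,
$$\mu(B)=\int_{\varphi^{-1}(B)}|\operatorname{Jac}\varphi|\,d\mu .$$
The $k_v$-points of a proper closed subset of a smooth integral variety form a nowhere dense null set.

The set $B_v(f)$ is open, because $X(k_v)$ is compact. For any smooth modification $f'$ of $f$, we have
$$B_v(f)=\emptyset\ \Longrightarrow\ B_v(f')=\emptyset.\tag{2}$$
Indeed, $X'(k_v)\to X(k_v)$ has closed and dense image, so it is onto. If $B_v(f)=\emptyset$, the image of $X'(k_v)$ in $Y'(k_v)$ therefore contains all points of the open set on which $Y'\to Y$ is an isomorphism. Being closed, it is all of $Y'(k_v)$.

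## 3. Solubility depends on finitely many leading terms

In this section $K$ is a finite extension of $\mathbf Q_p$. For $a,b\in\overline K$, write
$$a\approx b\quad\text{if}\quad a=b=0\ \text{ or }\ |a-b|<|a|.$$
This is an equivalence relation, compatible with products and quotients. We apply it to vectors coordinate by coordinate.

**Lemma 1.** *Let $d<p$. Suppose that $\prod_{i=1}^d(u-\alpha_i)$ and $\prod_{i=1}^d(u-\beta_i)$ lie in $K[u]$, and that $\alpha_i-\alpha_j\approx\beta_i-\beta_j$ for all $i,j$. Then for every $x\in K$ there is $x'\in K$ with $x-\alpha_i\approx x'-\beta_i$ for all $i$.*

*Proof.* We use induction on $d$, the case $d=0$ being trivial. The centroids of both families lie in $K$. Translating each family, we may assume that $\sum\alpha_i=\sum\beta_i=0$. Let $R=\max|\alpha_i-\alpha_j|$. If $R=0$, then all $\alpha_i$ and $\beta_i$ vanish, and we take $x'=x$.

Suppose $R>0$. Since $|d|=1$, we have
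$$|\alpha_i-\beta_i|=\Big|\sum_j\big((\alpha_i-\alpha_j)-(\beta_i-\beta_j)\big)\Big|<R .$$
Hence
$$J:=\{i:|x-\alpha_i|<R\}=\{i:|x-\beta_i|<R\}.$$
For $i\notin J$, every $x'$ with $|x'-x|<R$ satisfies $x-\alpha_i\approx x'-\beta_i$. So if $J$ is empty, we take $x'=x$.

Otherwise $0<\#J<d$, by the definition of $R$. The open disc of radius $R$ about $x$ is Galois stable, so $\prod_{i\in J}(u-\alpha_i)$ and $\prod_{i\in J}(u-\beta_i)$ lie in $K[u]$. By induction, some $x'\in K$ works for all $i\in J$. For such $i$, both $|x'-\beta_i|$ and $|x-\beta_i|$ are less than $R$. Thus $|x'-x|<R$, and $x'$ also works for $i\notin J$. ∎

**Lemma 2.** *Let $a_1,\dots,a_N,b_1,\dots,b_N\in\overline K^{\,r}$, and let $u_0$ and $u=(u_1,\dots,u_r)$ be variables. Suppose that corresponding coefficients of*
$$\prod_\nu(u_0+a_\nu\cdot u)\qquad\text{and}\qquad\prod_\nu(u_0+b_\nu\cdot u)$$
*are related by $\approx$. Then $a_1\approx b_\nu$ for some $\nu$.*

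*Proof.* Multiplying the $i$-th coordinate of all the vectors by the same nonzero scalar changes neither hypothesis nor conclusion. If $a_{1i}\ne0$, scale so that $a_{1i}=1$. If $a_{1i}=0$, scale so that every nonzero $b_{\nu i}$ has absolute value at least $1$.

Define the *reduction* of a nonzero polynomial by dividing it by a coefficient of largest absolute value and passing to the residue field. Up to nonzero scalars, reduction is well defined and multiplicative, and our two products have the same reduction. By unique factorisation, some $u_0+b_\nu\cdot u$ has the same reduction as $u_0+a_1\cdot u$, up to a scalar.

This reduction involves $u_0$. So $b_\nu$ is integral, and $|b_{\nu i}-a_{1i}|<1$ for all $i$. Thus $b_{\nu i}\approx1$ when $a_{1i}=1$, and our scaling forces $b_{\nu i}=0$ when $a_{1i}=0$. ∎

For a ring homomorphism $y:A\to K$ and $g\in A$, we write $g(y)$ for the image of $g$.

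**Proposition 3** (tameness). *Let $A$ be a commutative ring and $P_1,\dots,P_m\in A[x_1,\dots,x_r]$. There are a finite list $g=(g_1,\dots,g_s)$ of elements of $A$ and an integer $p_0$ with the following property. Let $K/\mathbf Q_p$ be finite with $p>p_0$, and let $y,y':A\to K$ satisfy $g(y)\approx g(y')$. Then for every $x\in K^r$ there is $x'\in K^r$ with*
$$P_l(y,x)\approx P_l(y',x')\quad\text{for all }l.$$
*In particular, the system $P_1=\dots=P_m=0$ has a solution in $K^r$ at $y$ if and only if it has one at $y'$.*

*Proof.* It suffices to treat $r=1$. Indeed, that case over the ring $A[x_1,\dots,x_{r-1}]$ produces a finite list of polynomials in $r-1$ variables, to which we apply induction.

Let $r=1$. Put all coefficients of the $P_l$ in the list $g$. Then $P_l(y,\cdot)$ and $P_l(y',\cdot)$ either both vanish, or have the same degree $d_l$ and leading coefficients related by $\approx$. There are finitely many patterns of vanishing and degrees, and it suffices to construct a list for each. So we may discard the vanishing polynomials and truncate the others in degree $d_l$. Let $c\in A$ be the product of their leading coefficients, so that $c(y)\approx c(y')\neq0$.

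List the roots of the $P_l(y,\cdot)$, with multiplicity and in consecutive blocks, as $\alpha_1,\dots,\alpha_d$. List those of the $P_l(y',\cdot)$ likewise as $\beta_1,\dots,\beta_d$. Let $\Gamma=\prod_l\mathfrak S_{d_l}$ be the group of permutations preserving each block. Consider
$$\Phi_y=\prod_{\sigma\in\Gamma}\Big(u_0+c(y)\sum_{i<j}(\alpha_{\sigma i}-\alpha_{\sigma j})\,u_{ij}\Big).$$
Its coefficients are universal $\Gamma$-invariant integer polynomials in the $c(y)\alpha_i$. They are therefore integer polynomials in the elementary symmetric functions of the $c(y)\alpha_i$ in each block. These functions are the values at $y$ of fixed elements of $A$, because $c$ clears the leading coefficients from their denominators. So $\Phi_y$ is the specialisation of a polynomial $\Phi$ over $A$ that does not depend on $K$ or $y$.

Add the coefficients of $\Phi$ to the list $g$, and take $p_0\ge d$. Apply Lemma 2 to $\Phi_y$ and $\Phi_{y'}$, with $a_1$ the vector belonging to $\sigma=1$. After renumbering the $\beta_i$ within blocks, we obtain $\alpha_i-\alpha_j\approx\beta_i-\beta_j$ for all $i,j$. Lemma 1 now gives $x'\in K$ with $x-\alpha_i\approx x'-\beta_i$ for all $i$. Multiplying over the $l$-th block, and by the leading coefficients, gives $P_l(y,x)\approx P_l(y',x')$. ∎

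## 4. The volume gap

For $a\in k_v^*$, let $\operatorname{ac}(a)\in\mathbf F_v^*$ be the residue of $a\pi^{-\operatorname{ord}a}$. Two elements of $k_v^*$ are related by $\approx$ exactly when they have the same $\operatorname{ac}$ and the same $\operatorname{ord}$.

Given regular functions $g=(g_1,\dots,g_s)$ on an $\mathcal O_S$-scheme $\mathcal V$, let $\mathcal V(\mathcal O_v)^*$ be the set of points $x\in\mathcal V(\mathcal O_v)$ with all $g_j(x)\neq0$. Put
$$L_v(\mathcal V,g)=\{(\operatorname{ac}g(x),\operatorname{ord}g(x)):x\in\mathcal V(\mathcal O_v)^*\}\subset(\mathbf F_v^*)^s\times\mathbf N^s .$$

**Lemma 4.** *Let $\mathcal V$ be a model of a smooth integral $k$-variety $V$, and let $g_1,\dots,g_s$ be nonzero regular functions on it. There is a finite family of subsets of $\mathbf N^s$ such that, for almost all $v$, the set $L_v(\mathcal V,g)$ is a union of sets $\{a\}\times\Lambda$ with $\Lambda$ in this family.*

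*Proof.* Apply resolution to $V$ and the zero set of $g_1\cdots g_s$. By the valuative criterion of properness, this does not change $\mathcal V(\mathcal O_v)^*$. Every $\mathcal O_v$-point lies in one member of any open cover. Passing to a finite open cover, we may therefore assume that there is an étale map $(z_1,\dots,z_N):\mathcal V\to\mathbf A^N$ with
$$g_j=\varepsilon_j\prod_i z_i^{e_{ij}},\qquad\varepsilon_j\text{ a unit}.$$
For $J\subset\{1,\dots,N\}$, put
$$\Lambda_J=\Big\{\Big(\sum_{i\in J}e_{ij}n_i\Big)_{1\le j\le s}:\ n_i\in\mathbf Z_{>0}\Big\}.$$

Let $x\in\mathcal V(\mathcal O_v)^*$ and $J=\{i:0<\operatorname{ord}z_i(x)<\infty\}$. A coordinate with $z_i(x)=0$ occurs in no $g_j$, so $\operatorname{ord}g(x)\in\Lambda_J$.

By Hensel's lemma, the map $z$ sends the residue class of $x$ modulo $\pi$ bijectively onto that of $z(x)$. Within this class we can thus give the $z_i$ with $i\in J$ arbitrary positive valuations, while keeping their $\operatorname{ac}$ and all other coordinates fixed. The residues of the $\varepsilon_j$ do not change. Hence $L_v(\mathcal V,g)$ contains all of $\{\operatorname{ac}g(x)\}\times\Lambda_J$. ∎

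**Proposition 5.** *For every fibration $f:X\to Y$ there is an integer $C\ge0$ such that, for almost all $v$, either $B_v(f)=\emptyset$ or $\mu(B_v(f))\ge q^{-C}$.*

*Proof.* Cover $\mathcal Y$ by finitely many affine open sets. It suffices to treat $B=B_v(f)\cap\mathcal U(\mathcal O_v)$ for one of them, $\mathcal U=\operatorname{Spec}A$. Let $\mathcal V=f^{-1}(\mathcal U)$.

Apply Proposition 3 to the equations over $A$ of each member of a finite affine cover of $\mathcal V$. We obtain $g_1,\dots,g_s\in A$, which we may take nonzero, such that for almost all $v$,
$$y\in B,\quad y'\in\mathcal U(\mathcal O_v),\quad g(y)\approx g(y')\quad\Longrightarrow\quad y'\in B.\tag{3}$$
By properness, every $k_v$-point of $X$ above $\mathcal U(\mathcal O_v)$ lies in $\mathcal V(\mathcal O_v)$. So (3) shows that the image of $B\cap\mathcal U(\mathcal O_v)^*$ under $(\operatorname{ac}g,\operatorname{ord}g)$ is exactly
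$$L_v(\mathcal U,g)\setminus L_v(\mathcal V,g\circ f).$$

Apply Lemma 4 to both terms. The two resulting families generate a finite Boolean algebra of subsets of $\mathbf N^s$, independent of $v$. The difference above is a union of sets $\{a\}\times\Lambda$ with $\Lambda$ in this algebra. Choose one vector in each nonempty member of the algebra, and let $e$ bound all coordinates of the chosen vectors.

If the open set $B$ is nonempty, it meets $\mathcal U(\mathcal O_v)^*$. It therefore contains a point $y$ with $\operatorname{ord}g_j(y)\le e$ for all $j$. By (3), it contains the whole residue class of $y$ modulo $\pi^{e+1}$. This class has volume $q^{-(e+1)\dim Y}$. ∎

## 5. Codimension one

**Proposition 6.** *For every fibration $f:X\to Y$ there is a closed subset $Z\subset Y$ of codimension at least two such that the following hold for almost all $v$.*

(a) *If $s_{f,D}(v)=1$ for all $D\in Y^{(1)}$, then every point of $B_v(f)$ reduces modulo $\pi$ into $\mathcal Z$.*

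(b) *If $s_{f,D}(v)<1$ for some $D\in Y^{(1)}$, then $B_v(f)\ne\emptyset$.*

*Proof.* Let $W\subset X$ be the open set where $f$ is smooth, and let $\mathcal W\subset\mathcal X$ be the corresponding set for the model. Let $U\subset Y$ be a dense open set over which $f$ is smooth with geometrically integral fibres. If $D\in U$, then $s_{f,D}(v)=1$ for all $v$.

Let $D$ be one of the finitely many points of $Y^{(1)}$ outside $U$, and let $I,M,G$ be as in §1.1. Since $\mathcal O_{Y,D}$ is a discrete valuation ring, $f$ is flat over $D$. So $W_D$ is the smooth locus of the fibre, and $I$ is its set of geometric connected components. Choose a dense open subset $T=T_D$ of the closure of $D$, small enough that the following hold.

1. $T$ is smooth, and is defined by one equation $h=0$ in an open subset of $Y$.
2. The normalisation $\widetilde T$ of $T$ in $M$ is étale over $T$. The decomposition of $W_D\otimes_\kappa M$ indexed by $I$ extends to a decomposition of $W\times_Y\widetilde T$ into disjoint open pieces with geometrically irreducible fibres over $\widetilde T$.
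3. $f^{-1}(T)\setminus W$ is a finite union of locally closed subvarieties $\Sigma_j$, each smooth over $T$.

For the last property, partition $f^{-1}(T)\setminus W$ into smooth varieties and shrink $T$ using generic smoothness. Let $Z$ be the closure of the complement of $U\cup\bigcup_DT_D$ in $Y$. It has codimension at least two. Spread all these data out over $\mathcal O_S$.

For $t\in\mathcal T(\mathbf F_v)$, the geometric components of $\mathcal W_t$ are disjoint and indexed by $I$. Frobenius permutes them through a Frobenius element of $t$ in $G$. By Lang–Weil, for almost all $v$, the set $\mathcal W_t(\mathbf F_v)$ is nonempty exactly when this element has a fixed point in $I$. Chebotarev and (1) now give, for almost all $v$,
$$s_{f,D}(v)=1\iff\mathcal W_t(\mathbf F_v)\ne\emptyset\ \text{ for all }t\in\mathcal T_D(\mathbf F_v).\tag{4}$$

(a) Suppose that $y\in Y(k_v)$ has reduction $t\notin\mathcal Z$. Then $t$ lies in $\mathcal U$ or in some $\mathcal T_D$. By Lang–Weil in the first case and by (4) in the second, $\mathcal W_t$ has an $\mathbf F_v$-point. Hensel's lemma lifts it to a point of $X(k_v)$ above $y$.

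(b) By (4), there is $t\in\mathcal T_D(\mathbf F_v)$ with $\mathcal W_t(\mathbf F_v)=\emptyset$. Since $dh_t\neq0$, we can lift $t$ to $y\in\mathcal Y(\mathcal O_v)$ with $h(y)=\pi$. We claim that $y\in B_v(f)$.

Suppose that $y=f(x)$ with $x\in\mathcal X(\mathcal O_v)$. The reduction $\bar x$ is not in $\mathcal W$, so it lies in the model of some $\Sigma_j$. That model is smooth over $\mathcal T_D$, which has two consequences.

First, $\bar x$ lifts to a point $x_0\in\mathcal X(\mathcal O_v)$ with $h(f(x_0))=0$.

Second, on tangent spaces of the special fibres, the image of $df_{\bar x}$ contains the hyperplane $\ker dh_t$. As $f$ is not smooth at $\bar x$, the image equals this hyperplane. Thus $d(h\circ f)_{\bar x}=0$.

Since $x\equiv x_0\pmod\pi$, Taylor's formula gives
$$\pi=h(f(x))\equiv h(f(x_0))=0\pmod{\pi^2},$$
a contradiction. ∎

## 6. Proofs of the theorems

**Proof of Theorem A.** Let $C$ be the constant of Proposition 5 for $f$, and put $m=C+1$. We construct fibrations $f_i:X_i\to Y_i$ for $0\le i\le m$, starting from $f_0=f$.

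Given $f_i$, let $Z_i\subset Y_i$ be the closed set of Proposition 6. By resolution, choose a proper birational morphism $\varphi_i:Y_{i+1}\to Y_i$, with $Y_{i+1}$ smooth, which is an isomorphism outside $Z_i$ and for which $\varphi_i^{-1}(Z_i)$ is a divisor. Let $X_{i+1}$ be a resolution of the closure of $f_i^{-1}(Y_i\setminus Z_i)$ in $X_i\times_{Y_i}Y_{i+1}$ that leaves this smooth open set unchanged. Then $f_{i+1}$ is a smooth modification of $f_i$, and it coincides with $f_i$ over $Y_i\setminus Z_i$.

We show that $f'=f_m$ has the required property. The tower is finite and independent of $v$, so only finitely many places are excluded in what follows.

Suppose that condition 2 fails at $v$. Then $B_v(f')\ne\emptyset$ by Proposition 6(b), and so $B_v(f)\ne\emptyset$ by (2).

Suppose that condition 2 holds at $v$. A point of codimension one of $Y_i$ lies outside $Z_i$. It is therefore also a point of codimension one of $Y_{i+1}$, and by induction of $Y_m$, with the same fibre. Hence Proposition 6(a) applies to every $f_i$: all points of $B_v(f_i)$ reduce into $\mathcal Z_i$.

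Since $Z_i$ has codimension at least two, $\varphi_i$ contracts every component of the divisor $\varphi_i^{-1}(Z_i)$. Its Jacobian therefore vanishes on this divisor, and the same holds on the models. Thus
$$|\operatorname{Jac}\varphi_i|\le q^{-1}\quad\text{on }\varphi_i^{-1}(B_v(f_i)).$$
Also $\varphi_i^{-1}(B_v(f_i))\subset B_v(f_{i+1})$, because a point that lifts to $X_{i+1}(k_v)$ maps to one that lifts to $X_i(k_v)$. The change of variables formula gives
$$\mu(B_v(f_i))\le q^{-1}\mu(B_v(f_{i+1})).$$
By Lang–Weil, $\mu(Y_m(k_v))\le2$. For $q>2$ we conclude that
$$\mu(B_v(f))\le 2q^{-C-1}<q^{-C}.$$
By Proposition 5, $B_v(f)$ is empty. ∎

**Proof of Theorem B.** Suppose that the fibres in question are all pseudo-split. Then condition 2 of Theorem A holds for all finite $v$, so $f$ is surjective on $k_v$-points for almost all $v$.

Conversely, suppose that a smooth modification $f'$ has a fibre over some $D\in(Y')^{(1)}$ that is not pseudo-split. Choose $\gamma\in G$ with no fixed point in $I$. By Chebotarev's theorem for $\ell/k$, we have $\gamma\in G(v)$ for infinitely many $v$. For these places, $s_{f',D}(v)<1$ by (1). Proposition 6(b) and (2) show that $B_v(f)\neq\emptyset$ for infinitely many $v$. ∎

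**Proof of Theorem C.** In condition 2 of Theorem A, all but finitely many $D$ have a geometrically integral fibre and impose no condition. By (1), each remaining condition depends only on the Frobenius class of $v$ in the corresponding field $\ell$. Take the compositum of these fields. ∎

**Remark (the case $I=\emptyset$).** In [LSS, §3.3], $s_{f,D}(v)$ is declared to be $0$ for all $v$ when $I=\emptyset$. At unramified places, our definition gives $0$ if $k_D$ has a place of degree one over $v$, and $1$ otherwise. The proofs in [LSS] use this second reading, since they deduce the existence of such a place from $s_{f,D}(v)<1$.

Theorem A requires this reading. Let $E/\mathbf Q$ be an elliptic curve with a rational point of order two, and let $Q\to\mathbf P^1$ be the double cover $u^2=t^2+1$. Let $\mathbf Z/2$ act on $E\times Q$ by translation by that point and by the covering involution. The quotient is a fibration over $\mathbf P^1$ whose only singular fibre is a double fibre over $t^2+1=0$. There $I=\emptyset$ on every smooth modification. Yet Lang–Weil and Hensel's lemma give surjectivity on $\mathbf Q_p$-points for all large $p\equiv3\pmod4$.

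## References

[ADK] D. Abramovich, J. Denef, K. Karu, *Weak toroidalization over non-closed fields*, Manuscripta Math. 142 (2013), 257–271.

[AK] D. Abramovich, K. Karu, *Weak semistable reduction in characteristic 0*, Invent. Math. 139 (2000), 241–273.

[B] S. Basarab, *Relative elimination of quantifiers for Henselian valued fields*, Ann. Pure Appl. Logic 53 (1991), 51–74.

[C] P. J. Cohen, *Decision procedures for real and p-adic fields*, Comm. Pure Appl. Math. 22 (1969), 131–151.

[D1] J. Denef, *Geometric proofs of theorems of Ax–Kochen and Eršov*, Amer. J. Math. 138 (2016), 181–199; arXiv:1601.03607.

[D2] J. Denef, *Proof of a conjecture of Colliot-Thélène and a diophantine excision theorem*, Algebra Number Theory 13 (2019), 1983–1996; arXiv:1108.6250.

[Ha] I. Halupczok, *Non-Archimedean Whitney stratifications*, Proc. Lond. Math. Soc. 109 (2014), 1304–1362; arXiv:1109.5886.

[Hi] H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero I, II*, Ann. of Math. 79 (1964), 109–326.

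[LS] D. Loughran, A. Smeets, *Fibrations with few rational points*, Geom. Funct. Anal. 26 (2016), 1449–1482; arXiv:1511.08027.

[LSS] D. Loughran, A. N. Skorobogatov, A. Smeets, *Pseudo-split fibres and arithmetic surjectivity*, Ann. Sci. Éc. Norm. Supér. 53 (2020), 1037–1070. References are to arXiv:1705.10740.

[LW] S. Lang, A. Weil, *Number of points of varieties in finite fields*, Amer. J. Math. 76 (1954), 819–827.

[Pa] J. Pas, *Uniform p-adic cell decomposition and local zeta functions*, J. Reine Angew. Math. 399 (1989), 137–172.

[Po] F. Pop, *On a conjecture of Colliot-Thélène*, arXiv:1910.01572.

[S] J.-P. Serre, *Lectures on $N_X(p)$*, CRC Press, 2012.

[W] A. Weil, *Adeles and algebraic groups*, Progress in Mathematics 23, Birkhäuser, 1982.
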